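\documentclass[12pt]{amsart}
\usepackage{amssymb}

\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\BB{\mathbb B}
\def\R{\mathcal R}
\def\cH{\mathcal H}
\def\cL{\mathcal L}
\def\fS{\mathfrak S}
\def\fn{\mathfrak n}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\de{\delta}
\def\la{\lambda}
\def\om{\omega}
\def\ka{\kappa}
\def\si{\sigma}
\def\th{\theta}
\def\ve{\varepsilon}
\def\vp{\varphi}
\def\pa{\partial}
\def\one{\mathbf 1}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remarks}[thm]{Remarks}
\numberwithin{equation}{section}

\begin{document}

\title[Restriction in trace ideals]{$L^p$-$L^2$ Fourier restriction for hypersurfaces in $\RR^3$: the critical trace ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

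\begin{abstract}
We strengthen the sharp $L^p$-$L^2$ restriction theorem of Ikromov and M\"uller to an estimate in Schatten classes, or equivalently for orthonormal systems, and determine the optimal Schatten exponent up to its endpoint. For real-analytic hypersurfaces in $\RR^3$ this is done on the whole range of $p$, the critical exponent included. For smooth hypersurfaces it is done for all subcritical $p$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega\subset\RR^2$ be a closed square centered at the origin, and let $S$ be the graph over $\Omega$ of a smooth function $\phi$ of finite type with $\phi(0)=0$, $\nabla\phi(0)=0$. We equip $S$ with the image $\mu$ of Lebesgue measure on $\Omega$, which is comparable to surface measure, and put $\R f:=\widehat f|_S$. Consider the estimate
\begin{equation}\label{rest}
\|\R f\|_{L^2(\mu)}\le C\|f\|_{L^p(\RR^3)}.
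\end{equation}
Ikromov and M\"uller proved the following theorem (\cite[Theorems 1.1, 1.7, 1.8]{IM1}, completed in \cite{IM2}; see also \cite{IM3}). Suppose that $\Omega$ is small, and that $\phi$ is real-analytic, or has adapted linear coordinates, or satisfies their Condition (R). Then \eqref{rest} holds if and only if $1\le p\le p_c$, where
$$p_c'=2h^r(\phi)+2 .$$
Here $h^r(\phi)$ is the restriction height, to be read as Varchenko's height $h(\phi)$ when adapted linear coordinates exist.

This theorem bounds the largest eigenvalue of the operators $\R V\R^*$, where $V$ is a weight. Our aim is to find the rate at which the remaining eigenvalues decay.

\subsection{Trace ideals, and the main results}
For $1<p<2$ we shall always write
$$\th:=\frac2{p'},\qquad r:=\frac1{1-\th}=\frac p{2-p}.$$
Let $\fS^\al$ be the Schatten class of exponent $\al$. By H\"older's inequality, \eqref{rest} is equivalent to the case $\al=\infty$ of
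\begin{equation}\label{schatten}
\|\R V\R^*\|_{\fS^\al(L^2(\mu))}\le C\|V\|_{L^r(\RR^3)}.
\end{equation}
This estimate becomes stronger as $\al$ decreases. With $\be:=\al'$, it says by duality that for all orthonormal systems $(g_j)$ in $L^2(\mu)$,
\begin{equation}\label{ons}
\Big\|\sum_j c_j|\R^*g_j|^2\Big\|_{L^{p'/2}(\RR^3)}\le C\Big(\sum_j|c_j|^\be\Big)^{1/\be}.
\end{equation}

By a \emph{tiling} we mean the image $\mathcal P$ of the family of cubes $z+[0,1)^3$, $z\in\ZZ^3$, under an invertible linear map. We put
\begin{equation}\label{K}
K_{\th,\al}(\mu):=\sup_{\mathcal P}\Big\|\Big(\frac{\mu(P)}{|P|^\th}\Big)_{P\in\mathcal P}\Big\|_{\ell^\al},\qquad
\al_c(p):=\inf\{\al\ge1: K_{\th,\al}(\mu)<\infty\}.
\end{equation}
Finiteness of $K_{\th,\infty}(\mu)$ is Knapp's necessary condition for \eqref{rest}, in the affine form studied by Oberlin \cite{O}.

\begin{thm}\label{analytic}
Let $\phi\ne0$ be real-analytic, let $\Omega$ be sufficiently small, and let $1<p\le p_c$. Then
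\begin{equation}\label{bounds}
\frac{p'}{p'-3}\le\al_c(p)\le\frac{2p}{2-p}.
\end{equation}
Estimate \eqref{schatten} holds for every $\al>\al_c(p)$ and fails for every $\al<\al_c(p)$.
\end{thm}

In particular, on every such surface \eqref{ons} holds at the critical exponent $p=p_c$ for all $\be<(2h^r+2)/(h^r+2)$. The restriction theorem itself is the case $\be=1$.

\begin{thm}\label{smooth}
Let $\phi$ be smooth, and assume that $K_{2/p_0',\infty}(\mu)<\infty$ for some $p_0>1$. If $1<p<p_0$, then $\al_c(p)$ is finite, and \eqref{schatten} holds for every $\al>\al_c(p)$ and fails for every $\al<\al_c(p)$.
\end{thm}

Under the hypotheses of Ikromov and M\"uller one may take $p_0=p_c$. For their model surfaces \cite[Example 1.6]{IM1} we compute the new exponent explicitly.

\begin{example}\label{ex}
Let $\phi(u)=(u_2-u_1^m)^n$ with $m,n\ge2$, so that $p_c'=\max\{2+\frac{2mn}{m+1},\,2n\}$. For $1<p\le p_c$, the critical exponent $\be_c:=\al_c(p)'$ in \eqref{ons} is given by
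$$\frac1{\be_c}=\max\Big\{\frac{3\th}2,\ 2\th-\frac{1-\th}m,\ (n+2)\th-1\Big\}.$$
\end{example}

For instance, $\be_c=n/2$ if $n\ge m+1$ and $p=p_c$. Both bounds in \eqref{bounds} are attained in this family: the upper one for $m=n=2$ and $p=p_c$, the lower one for $p$ close to $1$.

\begin{remarks}
(a) We use the theorem of Ikromov and M\"uller only through its consequence that $K_{\th,\infty}(\mu)<\infty$ for $p\le p_c$.

(b) One would like to know that \eqref{schatten} holds exactly when $K_{\th,\al}(\mu)$ is finite. We fall short of this in two respects: the value $\al=\al_c(p)$ is not decided, and $p=p_c$ is reached only for analytic $\phi$.
\end{remarks}

\subsection{Earlier work}
Strichartz estimates for orthonormal systems are due to Frank, Lewin, Lieb and Seiringer \cite{FLLS}. The closest predecessor of our results is the theorem of Frank and Sabin \cite{FS}: if the Gaussian curvature does not vanish and $p\le4/3$, then \eqref{schatten} holds with $\al=p'/(p'-3)$, and this is optimal. Bez, Lee and Nakamura \cite{BLN} treated the wave equation and other dispersion relations. These works proceed by complex interpolation from the decay of $\widehat\mu$. On a general surface the uniform rate of decay leads at best to $p'\ge2h(\phi)+2$, which misses $p_c$ whenever no adapted linear coordinates exist \cite[Remarks 1.5]{IM1}. The theorem of Ikromov and M\"uller has been extended in other directions by Palle \cite{P} (mixed norms) and by Li, Wang and Wang \cite{LWW} (flat perturbations, $p<p_c$). Both concern single functions.

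Several known ideas enter the proof. Polynomial partitioning is due to Guth and Katz \cite{GK} and was brought into restriction theory by Guth \cite{G}. The small power of $|B|$ in Proposition \ref{local} plays the role of Wolff's two-ends reduction \cite{W}. Lemma \ref{stat} is an instance of the stationary set method of Basu, Guo, Zhang and Zorin-Kranich \cite{BGZZ}. In Section \ref{removal}, the greedy extraction of bumps familiar from refined Strichartz inequalities is combined with a version, for ellipsoids, of Tao's sparse collections \cite{T}.

\subsection{Organization of the article}
Section \ref{prelim} reduces Theorem \ref{analytic} to two propositions on subanalytic measures. The first is proved with a small loss in Sections \ref{packets} and \ref{partition}, and the loss is removed in Section \ref{removal}. The second is proved in Section \ref{counting}. The last two sections treat Theorem \ref{smooth} and Example \ref{ex}.

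\medskip
\noindent{\bf Conventions:} $A\lesssim A'$ means $A\le CA'$, where $C$ may depend on the exponents and on the family of measures at hand, but not on the member of that family. $A\sim A'$ means that both $A\lesssim A'$ and $A'\lesssim A$. The closed unit ball of $\RR^3$ is $\BB$. Ellipsoids may have any center, and $tB$ is the concentric dilate of $B$. A \emph{weight} is a bounded measurable function $V\ge0$ of bounded support. It suffices to prove \eqref{schatten} for weights.

\section{Preliminaries: Trace ideals, and tame measures}\label{prelim}

\subsection{Trace ideals}
For a finite Borel measure $\mu$ on $\RR^3$ let $\R_\mu f:=\widehat f\in L^2(\mu)$. For a weight $V$ put
$$N_\al(\mu,V):=\|\R_\mu V\R_\mu^*\|_{\fS^\al}=\|V^{1/2}\R_\mu^*\R_\mu V^{1/2}\|_{\fS^\al}.$$
The two expressions show that $N_\al$ is increasing and subadditive in each argument. It is unchanged if $\mu$ or $V$ is translated, or if $(\mu,V)$ is replaced by $(L_*\mu,|\det L|\,V\circ L^t)$ with $L\in GL(3,\RR)$. Moreover,
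\begin{equation}\label{trace}
N_\al(\mu,V)\le N_1(\mu,V)=\mu(\RR^3)\|V\|_1.
\end{equation}
The tiling by the sets $(L^t)^{-1}(z+[0,1)^3)$ will be called \emph{dual} to the ellipsoid $x_0+L\BB$.

\begin{lemma}\label{box}
If $\mathcal P$ is dual to $B$, then $N_\al(\mu,\one_B)\sim|B|\,\|(\mu(P))_{P\in\mathcal P}\|_{\ell^\al}$.
\end{lemma}

\begin{proof}
Let $B=\BB$, and let $\mathcal P$ consist of unit cubes. The functions $g_P:=\mu(P)^{-1/2}\one_P$, $\mu(P)>0$, are orthonormal, and $|\R_\mu^*g_P|\ge\cos(1)\,\mu(P)^{1/2}$ on $\BB$. Since the $\fS^\al$-norm dominates the $\ell^\al$-norm of the diagonal, the lower bound follows.

Next, choose a Schwartz function $\psi\ge\one_\BB$ with $\widehat\psi$ supported in $\BB$. The block $\one_P\R_\mu\psi\R_\mu^*\one_{P'}$ vanishes unless $P$ and $P'$ touch, and its trace norm is at most $\|\psi\|_1(\mu(P)\mu(P'))^{1/2}$. Summing over the $27$ diagonals gives the upper bound.
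\end{proof}

Thus $K_{\th,\al}(\mu)$ is comparable to the best constant in \eqref{schatten} for characteristic functions of ellipsoids. This proves the negative assertions of both theorems. Tiling by cubes of side $\de\to0$, we also see that for our surface
\begin{equation}\label{lower}
K_{\th,\al}(\mu)<\infty\quad\Longrightarrow\quad 1-\frac1\al\ge\frac{3\th}2,\ \text{ and hence }\al>r.
\end{equation}
This is the first inequality in \eqref{bounds}.

Put $\om(\xi):=(1+|\xi|)^{-4}$, and write $\mu'\preceq\mu$ if $\mu'*\om\lesssim\mu*\om$.

\begin{lemma}\label{blur}
If $V$ is supported in $\BB$, then $N_\al(\mu*\om,V)\sim N_\al(\mu,V)$. In particular, $\mu'\preceq\mu$ implies $N_\al(\mu',V)\lesssim N_\al(\mu,V)$.
\end{lemma}

\begin{proof}
One inequality follows from subadditivity and translation invariance. The other holds because $|\widehat f|^2\lesssim|\widehat f|^2*\om$ when $f$ is supported in $\BB$.
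\end{proof}

\subsection{Tame measures}
The word \emph{definable} refers to the o-minimal structure $\RR_{\rm an,exp}$, which contains all globally subanalytic sets \cite{DM}. Let $d\in\{1,2\}$. A \emph{tame family of dimension $d$} is a family of measures $\mu_s=g_s\cH^d|_{X_s}$. Here the $X_s\subset\RR^3$ are bounded sets of dimension at most $d$, the $g_s\ge0$ are bounded functions, and both are definable jointly with the parameter $s$. If $d=2$, we require these data to be globally subanalytic. After adding parameters, we may and shall assume that the family is invariant under $GL(3,\RR)$. We usually drop the index $s$.

We need three facts, in which all bounds are uniform in the parameters.

\begin{itemize}
\item[(T1)] A definable set splits, definably in the parameters, into boundedly many connected $C^3$ cells, on each of which finitely many given definable functions are $C^3$ and of constant sign. The frontier $\overline X\setminus X$ has smaller dimension than $X$. A definable function of one variable has boundedly many intervals of monotonicity. See \cite{DM}.
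\item[(T2)] If $X$ is definable and $\dim X\le d$, then its part in a ball of radius $D\ge1$ has $\cH^d$-measure $O(D^d)$ and meets $O(D^d)$ unit cubes. See \cite[Chapter 5]{YC}.
\item[(T3)] The volumes of the members of a globally subanalytic family depend definably on the parameters \cite{CLR}. Applying this to the region under the graph of $g_s$, we see that for $d=2$ the function $(s,t)\mapsto\mu_s(A_t)$ is definable whenever $(A_t)$ is a semialgebraic family.
\end{itemize}

Sort the points of $X$ by the largest Pl\"ucker coordinate of the tangent space. By (T1), apart from a set of dimension less than $d$, the set $X$ is then a disjoint union of boundedly many \emph{graphs}. After a permutation of the coordinates, each has the form
\begin{equation}\label{graph}
\Phi(U),\qquad\Phi(u)=(u,\vp(u)),\qquad|\pa_j\vp_l|\le1,
\end{equation}
with $U\subset\RR^d$ open and $\vp\in C^3$.

\begin{lemma}\label{stat}
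Let $\mu$ belong to a tame family of dimension $2$, let $A$ be the intersection of two parallelepipeds, and let $v\in\RR^3$. Then
$$\Big|\int_Ae^{iv\cdot\xi}\,d\mu(\xi)\Big|\lesssim\sup_{c\in\RR}F(c),\qquad F(c):=\mu\big(A\cap\{c\le v\cdot\xi\le c+1\}\big).$$
\end{lemma}

\begin{proof}
By Fubini's theorem the integral is a fixed multiple of $\int e^{ic}F(c)\,dc$. This is bounded by the total variation of $F$, which is $O(\sup F)$ by (T3) and (T1).
\end{proof}

\subsection{Reduction to two propositions}
For $0<t\le1$ let
$$[V]_t:=\sup_B|B|^{-t}\int_BV,$$
the supremum being taken over all ellipsoids. By H\"older's inequality, $[V]_\th\le\|V\|_r$.

\begin{prop}\label{main}
Let $1\le\al_0<\al<\infty$ and $\al>r$. There is $c>0$ such that for all $\mu$ in a tame family of dimension $2$ and all weights $V$,
$$N_\al(\mu,V)\lesssim K_{\th,\al_0}(\mu)\,\|V\|_r^{1-c}\,[V]_\th^c.$$
\end{prop}

\begin{prop}\label{finite}
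If $\al>2r$, then $K_{\th,\al}(\mu)\lesssim K_{\th,\infty}(\mu)$ for all $\mu$ in a tame family of dimension $2$.
\end{prop}

When $\phi$ is analytic, the linear images of our measure form such a family, and $K_{\th,\infty}(\mu)<\infty$ for $p\le p_c$ by \eqref{rest} and Lemma \ref{box}. Hence Theorem \ref{analytic} follows from these two propositions and \eqref{lower}.

\section{Wave packet decomposition on the unit ball}\label{packets}

Let $\mu$ range over a tame family of dimension $d$, and put $k:=3-d$. We show that, away from a set of lower dimension, the restriction operator decomposes along thin neighborhoods of $k$-planes.

\begin{lemma}\label{planks}
For each $\la\ge1$ and each $\mu$ there are a measure space $Y$, a bounded operator $T:L^2(\BB)\to L^2(Y)$, a measurable family of affine $k$-planes $L_y$, $y\in Y$, and a measure $\nu$, with the following properties.
\begin{itemize}
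\item[(a)] $Tf(y)$ depends only on the values of $f$ within distance $1/\la$ of $L_y$.
\item[(b)] If $d=1$, then $\nu=0$. If $d=2$, then $\nu*\om\le C_\la\,\mu*\om$, and for fixed $\la$ the measures $\nu$ belong to a tame family of dimension $1$.
\item[(c)] For all weights $V$ supported in $\BB$ we have $\|TVT^*\|_{\fS^\al}\le CN_\al(\mu,V)$ and
$$N_\al(\mu,V)\le C\|TVT^*\|_{\fS^\al}+C_\la N_\al(\nu,V)+C_\la\sup_\xi\mu(\xi+\BB)\,\|V\|_1.$$
\end{itemize}
The constant $C$ does not depend on $\la$.
\end{lemma}

\begin{proof}
By taking direct sums, we may assume that $\mu=\Phi_*(g\,du)$ for a single graph \eqref{graph}, with $g>0$ of class $C^1$. Up to a null set, split $U$ into open cells $U'$ on which the functions $\pa_i\pa_j\vp_l\pm\la^{-4}$ and $\pa_j\log g\pm\la^{-2}$ have constant sign. Call $U'$ \emph{good} if on it all $|\pa_i\pa_j\vp_l|\le\la^{-4}$ and all $|\pa_j\log g|\le\la^{-2}$.

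Tile $\RR^d$ by cubes $\tau$ with side $\la$ and centers $c_\tau$. Call $\tau$ good if the ball of radius $3\la^2$ about $c_\tau$ lies in a good cell. On this ball we then have $g\sim g_\tau:=g(c_\tau)$ and $|\vp-\ell_\tau|\lesssim1$, where $\ell_\tau$ is the first order Taylor polynomial of $\vp$ at $c_\tau$. Let $\mu_0$ be the part of $\mu$ above the good cubes.

\medskip
{\bf 1. The part above the good cubes.} Fix $\chi\in C_0^\infty(\BB)$ with $|\widehat\chi|\ge1$ on a sufficiently large ball about the origin. For good $\tau$ define $\psi_\tau$ by
$$\widehat{\psi_\tau}(u,v):=g_\tau^{1/2}\,\widehat\chi\Big(\frac{u-c_\tau}\la,\ v-\ell_\tau(u)\Big),\qquad(u,v)\in\RR^d\times\RR^k.$$
Then $\psi_\tau$ is supported within distance $1/\la$ of the normal space $L_\tau$ to the graph of $\ell_\tau$. Put
$$Tf(\tau,x):=f*\psi_\tau(x),\qquad L_{(\tau,x)}:=x+L_\tau.$$
This gives (a). By Plancherel's theorem, $\|TVT^*\|_{\fS^\al}$ is a constant multiple of $N_\al(w\,d\xi,V)$, where $w:=\sum_\tau|\widehat{\psi_\tau}|^2$. Since $w\ge g_\tau$ within distance $1$ of $\Phi(\tau)$, we have $\mu_0\preceq w\,d\xi$.

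Conversely, we claim that $w\lesssim\mu*\om$. If $|u-c_\tau|\le\la^2$, integration over the part of $\mu$ above the unit ball about $u$ gives
$$\mu*\om(u,v)\gtrsim g_\tau(1+|v-\ell_\tau(u)|)^{-4}.$$
If $|u-c_\tau|>\la^2$, we use the unit ball about $c_\tau$ instead. This gives the same bound with the additional factor $|u-c_\tau|^{-4}\ge(|u-c_\tau|/\la)^{-8}$. In both cases the rapid decay of $\widehat\chi$ yields
$$|\widehat{\psi_\tau}(u,v)|^2\lesssim(1+|u-c_\tau|/\la)^{-3}\,\mu*\om(u,v),$$
and the claim follows by summation. Hence, by Lemma \ref{blur},
$$N_\al(\mu_0,V)\lesssim\|TVT^*\|_{\fS^\al}\lesssim N_\al(\mu,V),$$
uniformly in $\la$.

\medskip
{\bf 2. The remaining part.} Constants may now depend on $\la$. Let $\Gamma$ be the union of the frontiers of the sets $\Phi(U')$. It is compact and definable, of dimension less than $d$. Let $\Gamma^*$ be its $\Lambda$-neighborhood, where $\Lambda$ is a large multiple of $\la^4$. We claim that
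\begin{equation}\label{bad}
\mu-\mu_0\preceq\mu|_{\Gamma^*}.
\end{equation}
A point of a good cell $U'$ which lies in no good cube is within $O(\la^2)$ of $\pa U'$. If some $|\pa_i\pa_j\vp_l|$ exceeds $\la^{-4}$ on $U'$, then every point of $U'$ is within $2\la^4$ of $\pa U'$, because $|\pa_j\vp_l|\le1$. In both cases $\Phi$ maps the point into $\Gamma^*$.

On any other cell, $\pm\pa_j\log g>\la^{-2}$ for some $j$ and some sign. Take a maximal segment of $U'$ in the direction $\pm e_j$, parametrized by $t_0<t<t_1$. If its length is at most $1$, it is mapped into $\Gamma^*$. Otherwise its last unit piece is, and for $t<t'$ we have
$$g(t)\,\om(\xi-\Phi(t))\lesssim e^{-(t'-t)/\la^2}(1+t'-t)^4\,g(t')\,\om(\xi-\Phi(t')).$$
Thus the integral of the left-hand side over the segment is controlled by its integral over that piece. Fubini's theorem now gives \eqref{bad}.

There are boundedly many components of $\Gamma$ of diameter at most $2$. Their $\Lambda$-neighborhoods have mass $O(\sup_\xi\mu(\xi+\BB))$, and by \eqref{trace} they account for the last term in (c). If $d=1$, there are no other components. If $d=2$, let $\Gamma_1$ be the union of the others, and put
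$$d\nu(\xi):=\mu\big(\xi+(\Lambda+1)\BB\big)\,d\cH^1|_{\Gamma_1}(\xi).$$
By (T1) and (T3) these measures belong to a tame family. Moreover,
$$\nu*\om(\xi)\sim\int\om(\xi-\eta)\,\cH^1\big(\Gamma_1\cap(\eta+(\Lambda+1)\BB)\big)\,d\mu(\eta).$$
The length in this integral is bounded by (T2), and it is at least $1$ when $\dist(\eta,\Gamma_1)\le\Lambda$. So the remaining part $\mu_1$ of $\mu|_{\Gamma^*}$ satisfies $\mu_1\preceq\nu\preceq\mu$, and Lemma \ref{blur} completes the proof.
\end{proof}

The next lemma converts incidence bounds into Schatten bounds.

\begin{lemma}\label{cross}
Let $V=\sum_iV_i$ be a finite sum of weights supported in $\BB$, and let $Y'\subset Y$ be measurable. Suppose that for each $y\in Y'$, at most $m$ of the supports of the $V_i$ come within $1/\la$ of $L_y$. Then, for $1<\al<\infty$,
$$\|\one_{Y'}TVT^*\one_{Y'}\|_{\fS^\al}\le m^{1-1/\al}\Big(\sum_i\|TV_iT^*\|_{\fS^\al}^\al\Big)^{1/\al}.$$
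\end{lemma}

\begin{proof}
Put $A_i:=\one_{Y'}TV_iT^*\one_{Y'}$. By Lemma \ref{planks} (a) there are orthogonal projections $\pi_i$ with $A_i=\pi_iA_i\pi_i$ and $\sum\pi_i\le m$. Let $G\ge0$ with $\tr G^\be\le1$, where $\be=\al'$. Jensen's inequality gives $\sum_i\tr(\pi_iG\pi_i)^\be\le\sum_i\tr(\pi_iG^\be)\le m$. Now apply H\"older's inequality to $\tr(G\sum A_i)=\sum\tr(\pi_iG\pi_iA_i)$.
\end{proof}

\section{Estimates on an ellipsoid: Polynomial partitioning}\label{partition}

Let $\al_0,\al$ be as in Proposition \ref{main}, and put $b:=1-1/\al$ and $b_0:=1-1/\al_0$. Then $b>\max\{b_0,\th\}$. Fix $\ga>0$ with
\begin{equation}\label{gamma}
3\ga<b-b_0,\qquad\ga<b-\th.
\end{equation}
For an ellipsoid $B$ define
$$K(\mu,B):=\sup_{B'\subset B}|B'|^{-1/r}N_{\al_0}(\mu,\one_{B'}),$$
where $B'$ runs over ellipsoids. By Lemma \ref{box}, $K(\mu,B)\lesssim K_{\th,\al_0}(\mu)$.

\begin{prop}\label{local}
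Let $0<\ve<1-\th$. For all $\mu$ in a tame family of dimension $d\in\{1,2\}$, all ellipsoids $B$ and all weights $V$ supported in $B$,
$$N_\al(\mu,V)\lesssim E(\mu,B,V):=K(\mu,B)\,\|V\|_r^{1-\ga}\,\big(|B|^\ve[V]_{\th+\ve}\big)^\ga.$$
\end{prop}

It will matter later that $\ga$ does not depend on $\ve$. The quantity $E$ has the same affine invariance as $N_\al$. We treat both values of $d$ together; for $d=2$ we assume that the case $d=1$ is already known.

\begin{lemma}\label{dil}
Let $\si:=\max\{0,3\th-db_0\}$. For all integers $D\ge1$,
$$K(\mu,D^{-1}B)\lesssim D^{-\si}K(\mu,B).$$
\end{lemma}

\begin{proof}
This is clear if $\si=0$. If $B'\subset D^{-1}B$, then a translate of $DB'$ lies in $B$. A tiling dual to $DB'$ is obtained by cutting each tile $P$ dual to $B'$ into $D^3$ tiles $P'$. By (T2) only $O(D^d)$ of these carry mass, so that
$$\mu(P)^{\al_0}\lesssim D^{d(\al_0-1)}\sum_{P'\subset P}\mu(P')^{\al_0}.$$
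Since $|DB'|^\th=D^{3\th}|B'|^\th$, the assertion follows from Lemma \ref{box}.
\end{proof}

\subsection{Passage to a limit measure}
For $\mu\ne0$ and an ellipsoid $B_0$, let $Q(\mu,B_0)$ be the supremum of $N_\al(\mu,V)/E(\mu,B,V)$ over all $B\subset B_0$ and all nonzero weights $V$ supported in $B$. Lemma \ref{box} gives $K(\mu,B)\ge c(\mu,B_0)|B|^\th$ for such $B$, and clearly
\begin{equation}\label{L1}
\|V\|_1\le|B|^\th\,\|V\|_r^{1-\ga}\big(|B|^\ve[V]_{\th+\ve}\big)^\ga.
\end{equation}
Hence $Q(\mu,B_0)$ is finite by \eqref{trace}.

Suppose that Proposition \ref{local} fails. Choose $\mu_j,B_j,V_j$ which attain, within a factor $2$, values $Q_j\to\infty$ of this supremum. We normalize so that $B_j=\BB$ and $\|V_j\|_r=1$, and put $N_j:=N_\al(\mu_j,V_j)$. If $B\subset\BB$, and if $0\le W\le V_j$ is supported in a translate of $B$, then the definition of $Q_j$ gives
\begin{equation}\label{compare}
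\frac{N_\al(\mu_j,W)}{N_j}\le2\,\frac{K(\mu_j,B)}{K(\mu_j,\BB)}\Big(\frac{|B|}{|\BB|}\Big)^{\ve\ga}\|W\|_r^{1-\ga}.
\end{equation}

For fixed $\la$, let $T_j$ and $\nu_j$ be given by Lemma \ref{planks}. By Lemma \ref{blur}, $K(\nu_j,\BB)\le C_\la K(\mu_j,\BB)$. The case $d=1$, Lemma \ref{box} and \eqref{L1} therefore bound the last two terms in Lemma \ref{planks} (c) by $C_\la E(\mu_j,\BB,V_j)=o(N_j)$. Thus, for $0\le W\le V_j$,
\begin{equation}\label{mainterm}
N_\al(\mu_j,W)\le C\|T_jWT_j^*\|_{\fS^\al}+o(N_j),
\end{equation}
with $C$ independent of $\la$.

Passing to a subsequence, we may assume that $V_j^r\,dx$ converges weakly to a probability measure $\rho$ on $\BB$. For Borel sets $A$ put
$$\fn(A):=\limsup_{j\to\infty}N_\al(\mu_j,V_j\one_A)/N_j.$$
This set function is increasing and finitely subadditive, and $\fn(\BB)=1$. Call a Borel set $Z$ \emph{negligible} if for every $\eta>0$ there is an open set $O$ with
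$$\rho(Z\setminus O)<\eta,\qquad\fn(O)<\eta.$$
Null sets for $\rho$ are negligible. So are countable unions of negligible sets, since finitely many members carry almost all of the measure of the union.

We shall show that $\BB$ is negligible. This will be a contradiction: for closed $F$ we have $\fn(F)\le2\rho(F)^{(1-\ga)/r}$ by \eqref{compare}, and so we would get $1\le\eta+2\eta^{(1-\ga)/r}$ for all $\eta>0$.

Let $\cL$ be the compact metric space of affine $k$-planes which meet $2\BB$, and put
$$a:=b-\th-\ga(1-\th)>b-\th-\ga>0.$$

\begin{lemma}\label{criterion}
Let $\cL_1,\dots,\cL_M$ be closed sets covering $\cL$, let $t>0$, and let $D\ge1$ be an integer. For each $l$, let $(F_{l,i})_i$ be finitely many disjoint compact subsets of $\BB$ with $\rho(F_{l,i})\le t$, of diameter less than $1/D$ if $D>1$. Suppose that each plane in $\cL_l$ meets at most $m$ of the $F_{l,i}$. Then $\bigcap_l\bigcup_iF_{l,i}$ has an open neighborhood $O$ with
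$$\fn(O)\lesssim M\,m^b\,t^a\,D^{-\si}.$$
\end{lemma}

\begin{proof}
Let $O_{l,i}$ be the open $1/\la$-neighborhood of $F_{l,i}$. By compactness we can fix $\la$ so large that, for each $l$, the following hold. The sets $\overline{O_{l,i}}$ are disjoint and have $\rho$-measure at most $2t$. Each $O_{l,i}\cap\BB$ lies in a ball of radius $1/D$. No plane in $\cL_l$ comes within $1/\la$ of more than $m$ of the $\overline{O_{l,i}}$.

Put $O:=\bigcap_l\bigcup_iO_{l,i}$ and $Y_l:=\{y:L_y\in\cL_l\}$. We have $T_j^*T_j\le\sum_lT_j^*\one_{Y_l}T_j$. Hence Lemmas \ref{cross} and \ref{planks} (c) give
$$\|T_jV_j\one_OT_j^*\|_{\fS^\al}\lesssim\sum_lm^b\Big(\sum_iN_\al(\mu_j,V_j\one_{O_{l,i}})^\al\Big)^{1/\al}.$$
By \eqref{mainterm}, \eqref{compare} and Lemma \ref{dil} it follows that
$$\fn(O)\lesssim m^bD^{-\si}\sum_l\Big(\sum_i\rho(\overline{O_{l,i}})^{(1-\ga)\al/r}\Big)^{1/\al}.$$
It remains to note that $(1-\ga)\al/r=1+a\al$.
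\end{proof}

Remove from $\BB$ the atoms of $\rho$, then the irreducible algebraic curves which still carry mass, and then the irreducible algebraic surfaces which still carry mass. At each stage there are only countably many. In this way $\BB$ splits into countably many Borel sets $Z$, each contained in an irreducible real algebraic set $X\subset\RR^3$ (possibly $X=\RR^3$), such that
\begin{equation}\label{generic}
\rho(Z\cap X')=0\quad\text{for every proper algebraic subset }X'\subset X.
\end{equation}
We have to show that each such $Z$ is negligible.

\subsection{The case where $X$ lies in a plane}
The part of $\BB$ within distance $\de$ of that plane is covered by $O(1)$ translates of an ellipsoid $B\subset\BB$ with semi-axes $1,1,\de$. By \eqref{compare}, the $\de$-neighborhood $O$ of the plane satisfies $\fn(O)\lesssim\de^{\ve\ga}$. So $Z$ is negligible.

From now on $X$ lies in no plane.

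\subsection{The case where $(\dim X,k)\ne(2,1)$}
Let $e:=\dim X\ge1$, and choose $e$ coordinates which are algebraically independent on $X$. By \eqref{generic}, the projection of $\rho|_Z$ to these coordinates gives no mass to algebraic hypersurfaces of $\RR^e$. Iterating the polynomial ham sandwich theorem as in \cite{GK,G}, we find a nonzero polynomial of degree at most $D$ in these coordinates such that each component of the complement of its zero set has $\rho|_Z$-measure $O(D^{-e})$.

Multiply this polynomial by $O(D)$ affine functions which define a grid of planes, so that the resulting cells in $\RR^3$ meet $\BB$ in sets of diameter less than $1/D$. By \eqref{generic} the zero set of the product is a null set for $\rho|_Z$. We may therefore choose compact sets $F_i\subset Z$, one in each cell, which cover $Z$ up to arbitrarily small measure.

By \cite[Theorem A.2]{ST}, the real points of a variety of dimension $k'$ and bounded degree meet $O(D^{k'})$ cells of a polynomial of degree $O(D)$. We apply this to $L\cap X$, $L\in\cL$. Here $k'=k$ if $e=3$, and $k'\le e-1$ otherwise. Lemma \ref{criterion}, with $M=1$, yields a neighborhood $O$ of $\bigcup F_i$ with
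$$\fn(O)\le C_X\,D^{k'b-ea-\si}.$$
By \eqref{gamma}, the exponent is negative in each case:
\begin{align*}
e=3:&\qquad kb-3a-\si\le3\th-db+3\ga-\si\le-d(b-b_0)+3\ga<0;\\
e=2,\ d=1:&\qquad b-2a-\si\le2\th-b+2\ga-(3\th-b_0)<0;\\
e=1:&\qquad-a-\si<0.
\end{align*}
Letting $D\to\infty$, we see that $Z$ is negligible.

\subsection{The case where $\dim X=2$ and $k=1$}
Now $X$ may be ruled, and we cut it along its rulings. The ideal of $X$ is generated by an irreducible polynomial $G$, and by \eqref{generic} we may discard the points where $\nabla G=0$. At any other point $x\in X$, the lines of $X$ through $x$ lie in the tangent plane. Since $G$ does not vanish identically on that plane, there are only finitely many such lines. By inner regularity it thus suffices to treat a compact set $F\subset Z$ with the following property, for some $\de>0$: distinct lines of $X$ through a point of $F$ have distance at least $\de$ in $\cL$.

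Cover $\cL$ by closed sets $\cL_1,\dots,\cL_M$ of diameter less than $\de$, and let $t>0$. Let $F_l$ be the compact set of those points of $F$ which lie on a line of $\cL_l$ contained in $X$. That line is unique, and so it depends continuously on the point. By \eqref{generic} the fibers of this map are null sets. Hence $F_l$ splits into finitely many Borel sets of measure at most $t$, each a union of fibers. The set $F\setminus F_l$ contains no atom, so it also splits into finitely many sets of measure at most $t$.

Choose compact subsets $F_{l,i}$ of all these pieces, losing an arbitrarily small amount of measure. A line of $\cL_l$ meets at most one of them if it lies in $X$, and at most $\deg G$ of them otherwise. Lemma \ref{criterion}, with $D=1$, gives $\fn(O)\lesssim M(\deg G)^bt^a$. Since $M$ does not depend on $t$, the set $F$ is negligible.

This completes the proof of Proposition \ref{local}.\qed

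\section{Proof of Proposition \ref{main}: Sparse families of ellipsoids}\label{removal}

We write $K:=K_{\th,\al_0}(\mu)$ and $h_B:=|B|^{-1/r}\one_B$. For two ellipsoids put
$$\Delta(B_1,B_2):=\log\inf\{t\ge1:B_1\subset tB_2,\ B_2\subset tB_1\}.$$
This is a metric, because $B\subset B'$ implies $tB\subset tB'$ for $t\ge1$.

\subsection{Interaction between distant ellipsoids}

\begin{lemma}\label{interact}
There is $c_0>0$ such that
$$\|h_{B_1}^{1/2}\R_\mu^*\R_\mu h_{B_2}^{1/2}\|_{\fS^\al}\lesssim Ke^{-c_0\Delta(B_1,B_2)}.$$
\end{lemma}

\begin{proof}
Let $H$ be the convex hull of $B_1\cup B_2$, and let $\Delta:=\Delta(B_1,B_2)$. If $B_1\not\subset tB_2$, then $|H|\gtrsim t|B_2|$, and symmetrically. Hence
\begin{equation}\label{hull}
|B_1||B_2|\lesssim e^{-\Delta}|H|^2.
\end{equation}
The operator in question is additive in $\mu$. By H\"older's inequality, a part $\mu'$ of $\mu$ contributes at most $N_\al(\mu',h_{B_1})^{1/2}N_\al(\mu',h_{B_2})^{1/2}$.

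Let $0<\eta\le1$, and call a tile $P$ dual to $B_i$ \emph{heavy} if $\mu(P)>\eta K|P|^\th$. There are at most $\eta^{-\al_0}$ heavy tiles for each $i$. By Lemma \ref{box}, the part of $\mu$ carried by the other tiles contributes $O(K\eta^{(1-\al_0/\al)/2})$.

What remains is a sum of at most $\eta^{-2\al_0}$ measures $\mu|_{P_1\cap P_2}$, with $P_i$ dual to $B_i$. By \eqref{trace}, each of them gives an operator of trace norm $O(K)$. To bound its kernel, let $x_i\in B_i$ and $c\in\RR$, and put
$$A:=P_1\cap P_2\cap\{c\le(x_1-x_2)\cdot\xi\le c+1\}.$$
For $\xi,\xi'\in A$, the function $x\mapsto x\cdot(\xi-\xi')$ varies by $O(1)$ on $B_1$, on $B_2$, and between $x_1$ and $x_2$. So it varies by $O(1)$ on $H$. Therefore $A$ meets only $O(1)$ tiles dual to the John ellipsoid of $H$, and $\mu(A)\lesssim K|H|^{-\th}$. By Lemma \ref{stat} and \eqref{hull}, the operator norm is at most a constant times
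$$(|B_1||B_2|)^{\th/2}K|H|^{-\th}\lesssim Ke^{-\th\Delta/2}.$$
Interpolating with the trace norm, we obtain the total bound
$$CK\big(\eta^{(1-\al_0/\al)/2}+\eta^{-2\al_0}e^{-b\th\Delta/2}\big).$$
Now take $\eta$ to be a small power of $e^{-\Delta}$.
\end{proof}

\subsection{Decomposition of the weight}
Assume that $\|V\|_r=1$, and let $\ka$ run through the numbers $2^{-i}[V]_\th$, $i\ge1$. At the start of stage $\ka$ we have a remainder $W$ with $[W]_\th\le2\ka$; initially $W=V$. As long as $[W]_\th>\ka$, choose $B$ with $\int_BW>\ka|B|^\th$, and remove from $W$ its restriction to
$$B\cap\{W\le H_\ka|B|^{-1/r}\},\qquad H_\ka:=(2/\ka)^{1/(r-1)}.$$
The integral of $W$ over $\{W>H_\ka|B|^{-1/r}\}$ is at most $\frac\ka2|B|^\th$. So the removed piece has $L^r$-norm at least $\ka/2$, and the stage ends after $J\le(2/\ka)^r$ steps.

The remainders decrease to a function $W$ with $[W]_\th=0$, that is, to zero. We obtain $V=\sum_\ka V_\ka$ in $L^1$, where
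\begin{equation}\label{pieces}
[V_\ka]_\th\le2\ka,\qquad V_\ka=\sum_{i=1}^JV_{\ka,i},\qquad V_{\ka,i}\le H_\ka h_{B_i},
\end{equation}
and the pieces live on disjoint sets. By \eqref{trace} and subadditivity, Proposition \ref{main} will follow, with $c=\ga/4$, from
\begin{equation}\label{goal}
N_\al(\mu,V_\ka)\lesssim K\ka^{\ga/4}.
\end{equation}

\subsection{Summation over clusters}
Put $\ell:=C_1\log(2/\ka)$, with $C_1$ so large that $J^2H_\ka e^{-c_0\ell}\le\ka$. Fix an integer $n>8r/\ga$.

Pick one of the $B_i$, and count the ellipsoids in the $\Delta$-balls of radii $0,\ell,\dots,n\ell$ about it. For two consecutive radii, the counts differ by a factor of at most $J^{1/n}$. Call the smaller of these two balls a \emph{cluster}, set aside the rest of the larger one, and continue with the ellipsoids outside it. This produces a family of clusters, at mutual distances greater than $\ell$, which contains at least the fraction $J^{-1/n}$ of the ellipsoids. We repeat the procedure with those set aside. All ellipsoids are used after
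\begin{equation}\label{rounds}
O(J^{1/n}\log(2J))=O(\ka^{-\ga/4})
\end{equation}
such families have been formed.

Let $W$ be the sum of the $V_{\ka,i}$ over one cluster, with center $B'$, and put $B:=e^{n\ell}B'$. Every $B_i$ in the cluster satisfies $B_i\subset B$ and $|B_i|\ge e^{-6n\ell}|B|$. Hence $|B|^{1/r}\|W\|_\infty\le(2/\ka)^{C_2}$, with $C_2$ depending only on the exponents. By \eqref{pieces},
$$|B|^\ve[W]_{\th+\ve}\le[W]_\th^{1-\ve r}\big(|B|^{1/r}\|W\|_\infty\big)^{\ve r}\lesssim\ka^{1/2},$$
provided that $\ve$ is chosen small in terms of $C_2$. Proposition \ref{local} therefore gives
$$N_\al(\mu,W)\lesssim K\ka^{\ga/2}\|W\|_r^{1-\ga}.$$

Now let $W_1,W_2,\dots$ correspond to the clusters of one family. They live on disjoint sets, so $N_\al(\mu,\sum W_l)$ is the $\fS^\al$-norm of
$$\sum_{l,l'}W_l^{1/2}\R_\mu^*\R_\mu W_{l'}^{1/2}.$$
By Lemma \ref{interact}, \eqref{pieces} and the choice of $\ell$, the terms with $l\ne l'$ contribute $O(K\ka)$. The terms with $l=l'$ form a direct sum. Since $(1-\ga)\al\ge r$, they contribute
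$$\lesssim K\ka^{\ga/2}\Big(\sum_l\|W_l\|_r^{(1-\ga)\al}\Big)^{1/\al}\le K\ka^{\ga/2}.$$
Multiplying by the number \eqref{rounds} of families, we obtain \eqref{goal}.\qed

\section{Proof of Proposition \ref{finite}: Counting heavy cubes}\label{counting}

By linear invariance it suffices to consider the tiling by unit cubes. Let $A:=K_{\th,\infty}(\mu)$. For dyadic $t\le1$ put
$$X^t:=\{\xi\in X:\mu(\xi+2\BB)\ge tA\},$$
where $X$ is the set carrying $\mu$. By (T3) these sets belong to a definable family. Let $M$ be the number of cubes which meet $X^t$. Every cube of measure at least $tA$ is among them, so it suffices to prove, for large $M$, that
\begin{equation}\label{count}
t\lesssim(M^{1/2}/\log M)^{-1/r}.
\end{equation}
For some $n\gtrsim M^{1/2}/\log M$ we shall find $n$ points of $\overline{X^t}$, at mutual distances at least $1$, such that the balls of radius $3$ about them lie in a parallelepiped of volume $O(n)$. Then $nt\lesssim n^\th$, which is \eqref{count}.

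We use the following consequence of (T1) and the pigeonhole principle. A curve of length $L\ge1$ from a definable family contains an arc of length $\sim L^{1/2}$ on which the unit tangent, and any given bounded definable map, vary by $O(L^{-1/2})$. Such an arc stays within distance $O(1)$ of a segment.

Write $\overline{X^t}$ as the union of a set $\Gamma$ of dimension at most $1$ and of boundedly many graphs \eqref{graph} whose frontiers lie in $\Gamma$. We may assume that the second and third derivatives of $\vp$ have constant sign on $U$. Along any segment of $U$ parallel to $e_i$, the function $|\pa_i\pa_j\vp|$ is then monotone, with integral at most $2$. Hence
\begin{equation}\label{hess}
|\nabla^2\vp(u)|\lesssim1/\de(u),\qquad\de(u):=\dist(u,\pa U).
\end{equation}
The points $\Phi(u)$ with $\de(u)\le3$ lie within $O(1)$ of $\Gamma$. So either $\Gamma$ has length $\gtrsim M$, or $|\{u\in U:\de(u)\ge2\}|\gtrsim M$ for one of the graphs.

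\medskip
{\bf 1. Case: $\Gamma$ has length $\gtrsim M$.} We take $n\sim M^{1/2}$ points on an arc as above.

\medskip
{\bf 2. Case: $\de(u_0)\ge M^{1/2}$ at some point.} By \eqref{hess}, $\vp$ is affine up to an error $O(1)$ on the disc of radius $M^{1/4}$ about $u_0$. We take $n\sim M^{1/2}$ points above this disc.

\medskip
{\bf 3. Case: $|\{2\le\de\le M^{1/2}\}|\gtrsim M$.} By the coarea formula, some level curve $\{\de=w\}$ with $2\le w\le M^{1/2}$ has length $L\gtrsim M/(w\log M)$. Choose on it an arc of length $\sim L^{1/2}$ on which the tangent and $\nabla\vp$ vary by $O(L^{-1/2})$, and put $w':=\min\{w,L\}$. The $\sqrt{w'}$-neighborhood of the arc has area $\sim(Lw')^{1/2}$ and lies in a rectangle of comparable area. By \eqref{hess} and $w'\le L$, the function $\vp$ is affine there up to an error $O(1)$. We take $n\sim(Lw')^{1/2}\gtrsim M^{1/2}/\log M$ points above this neighborhood.

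\medskip
This proves Proposition \ref{finite}, and with it Theorem \ref{analytic}.\qed

\section{The case where $\phi$ is only smooth}

We prove Theorem \ref{smooth}. By H\"older's inequality, $\log K_{\th,\al}(\mu)$ is a convex function of $(\th,1/\al)$. It is finite for $\th=0$, and at $(\th_0,0)$, where $\th_0:=2/p_0'>\th$. Hence $\al_c(p)<\infty$. Let $\al_c(p)<\al_0<\al_1<\al$. By convexity again, $K_{\th',\al_0}(\mu)<\infty$ for all $0\le\th'\le\th_1$, provided that $\th_1>\th$ is close enough to $\th$. Put $r_1:=1/(1-\th_1)$. By \eqref{lower}, $\al_0>r_1$.

Let $R\ge1$, and let $n$ be a large integer. Cut $\Omega$ into $O(R^{2/n})$ squares $Q$ of side at most $R^{-1/n}$. Let $\mu_Q$ be the part of $\mu$ above $Q$, and let $\mu_Q'$ be the corresponding measure on the graph of a Taylor polynomial of $\phi$ of degree $2n-1$. The $\mu_Q'$ belong to a tame family, and the two graphs differ by $O(R^{-2})$. We draw two conclusions.

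First, for $|x|=R$, Lemma \ref{stat} and Knapp's condition for slabs give $|\widehat{\mu_Q'}(x)|\lesssim R^{-\th_0}$. Since $|\widehat{\mu_Q}(x)-\widehat{\mu_Q'}(x)|\lesssim|Q|/R$, it follows that
\begin{equation}\label{decay}
|\widehat\mu(x)|\lesssim(1+|x|)^{-\th_0/2}.
\end{equation}

Secondly, let $B$ be a ball of radius $R$. By Lemma \ref{blur}, rescaled, $N_{\al_i}(\mu_Q,V)\sim N_{\al_i}(\mu_Q',V)$, $i=0,1$, for all weights $V$ supported in $B$. Apply Proposition \ref{local} to $\mu_Q'$, with $\th_1-\ve$ in place of $\th$ and $\al_1$ in place of $\al$. After H\"older's inequality and summation over $Q$, we get
\begin{equation}\label{locsm}
N_{\al_1}(\mu,V)\le C_{n,\ve}\,R^{2/n+3\ve}\|V\|_{r_1}.
\end{equation}

Write $\R^*\R=\sum_{j\ge0}S_j$, where the convolution kernel is cut to $1+|x|\sim2^j$ by smooth functions whose Fourier transforms are bounded in $L^1$. Then $S_j$ is an average of operators $\R_{\mu'}^*\R_{\mu'}$ over translates $\mu'$ of $\mu$, and it links each cube of side $2^j$ to only $O(1)$ others. Since $\al_1\ge r_1$, estimates \eqref{locsm} and \eqref{decay} give, for every $\ve>0$,
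\begin{align*}
\|W_1S_jW_2\|_{\fS^{\al_1}}&\le C_\ve2^{\ve j}\|W_1\|_{2r_1}\|W_2\|_{2r_1},\\
\|W_1S_jW_2\|_{\fS^2}&\le C2^{-\th_0j/2}\|W_1\|_2\|W_2\|_2.
\end{align*}
We use bilinear complex interpolation, giving the second estimate the weight $1-\th/\th_1$. If $\th_1$ is close enough to $\th$, the resulting Schatten exponent is at most $\al$. For small $\ve$ we obtain
$$\|W_1S_jW_2\|_{\fS^\al}\lesssim2^{-cj}\|W_1\|_{2r}\|W_2\|_{2r}$$
with $c>0$. Summing in $j$, with $W_1=W_2=V^{1/2}$, proves \eqref{schatten}.\qed

\section{The case where $\phi=(u_2-u_1^m)^n$}

We verify Example \ref{ex}. Denote the maximum appearing there by $b_*$, and write again $b=1-1/\al$. The assumption $p\le p_c$ means that
\begin{equation}\label{range}
n\th\le1,\qquad mn\th\le(m+1)(1-\th).
\end{equation}
For dyadic $s,t\lesssim1$, consider the pieces of the graph where $|u_1|\sim s$ and $|u_2-u_1^m|\sim t$, with fixed signs. Such a piece has mass $\sim st$ and lies in a centered box $P_{s,t}$ of dimensions $\sim s\times\max\{s^m,t\}\times t^n$.

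The surface is given by $\xi_2=\xi_1^m\pm|\xi_3|^{1/n}$. Rescale $P_{s,t}$ to unit size and normalize the mass. The piece becomes a measure $\tilde\mu$ of density $\sim1$ on the graph of a function $f_1(y_1)+\epsilon f_2(y_2)$ over a rectangle, where
$$|f_i''|\sim1,\qquad\epsilon:=\min\{s^m,t\}/\max\{s^m,t\}.$$
These measures belong to a tame family, and the constant $K_{\th,\al}$ of the piece is comparable to $st|P_{s,t}|^{-\th}K_{\th,\al}(\tilde\mu)$. A computation shows that
\begin{equation}\label{factor}
st\,|P_{s,t}|^{-\th}\epsilon^{b-2\th}\sim\max\{s,t^{1/m}\}^{(m+1)(1-\th)-mn\th}\cdot
\begin{cases}\epsilon^{\,b-2\th+(1-\th)/m},&t\ge s^m,\\ \epsilon^{\,b+1-(n+2)\th},&t\le s^m.\end{cases}
\end{equation}

\medskip
{\bf 1. The lower bound.} The measure $\tilde\mu$ is carried by $O(1/\epsilon)$ tiles of dimensions $\epsilon\times1\times\epsilon$. Hence $K_{\th,\al}(\tilde\mu)\gtrsim\epsilon^{b-2\th}$. Fix one of $s,t$ in \eqref{factor} and let the other tend to zero. Together with \eqref{lower}, this shows that $K_{\th,\al}(\mu)<\infty$ forces $b\ge b_*$.

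\medskip
{\bf 2. The upper bound.} By the lower bound and \eqref{bounds}, $b_*\le1/\be_c\le(1+\th)/2$. So we may assume that $b_*<(1+\th)/2$. By \eqref{range} we also have $b_*\le2\th$. Thus $(\th,b_*)$ lies in the triangle with vertices $(0,0)$, $(\frac13,\frac23)$ and $(\frac12,\frac34)$.

Let $x_2$ be the variable dual to the graph coordinate $\xi_2$. Van der Corput's lemma bounds the Fourier transform of $\tilde\mu$ by a constant times $\min\{|x_2|^{-1/2},\epsilon^{-1/2}|x_2|^{-1}\}$. Interpolation with Plancherel's theorem for fixed $x_2$, followed by the Hardy--Littlewood--Sobolev inequality, gives the usual restriction estimates for $\th=\frac13$ and $\th=\frac12$. By Lemma \ref{box} they imply
\begin{equation}\label{model}
K_{1/3,\infty}(\tilde\mu)\lesssim1,\qquad K_{1/2,\infty}(\tilde\mu)\lesssim\epsilon^{-1/4}.
\end{equation}
Apply Proposition \ref{finite} to both bounds, and interpolate with $K_{0,1}(\tilde\mu)=1$. We find that $K_{\th,\al}(\tilde\mu)\lesssim\epsilon^{b_*-2\th}$ whenever $b>b_*$. By \eqref{factor} and \eqref{range}, the constants $K_{\th,\al}$ of the pieces are then uniformly bounded.

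It remains to sum over the pieces. Since $b_*<(1+\th)/2$ and $b_*\le2\th$, there is $\th_1\in[\frac13,\frac12]$ with $\th_1>\th$ and $(3\th_1-1)/2\le2\th-b_*$. By \eqref{model}, $K_{\th_1,\infty}(\tilde\mu)\lesssim\epsilon^{b_*-2\th}$. If $P$ is a centered parallelepiped, the mass which the piece gives to any translate of $P$ is therefore
$$\lesssim|P|^\th q_{s,t},\qquad q_{s,t}:=\Big(\frac{|P\cap P_{s,t}|}{|P|}\Big)^{\th}\Big(\frac{|P\cap P_{s,t}|}{|P_{s,t}|}\Big)^{\th_1-\th}.$$
If $q_{s,t}\ge q$, then each of $P$ and $P_{s,t}$ lies in the $Cq^{-C}$-dilate of the other. This leaves $O(\log^2(2/q))$ pairs $(s,t)$, so every positive power of $q_{s,t}$ is summable, uniformly in $P$. Interpolating this $\ell^\infty$-bound with the uniform bounds above, we conclude that $K_{\th,\al}(\mu)<\infty$ for every $b>b_*$.\qed

\end{document}
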